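\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SLR}{SL(2,\mathbb{R})}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Dirac-Isospectral Hyperbolic Surfaces]{Dirac-Isospectral Hyperbolic
Surfaces of Genus Two and of Every Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in no genus $g\ge2$ does the Dirac spectrum determine a closed
hyperbolic spin surface. There are $2g+3$ pairwise non-isometric surfaces with
a common Dirac spectrum if $g$ is even, and $(g+3)/2$ if $g$ is odd. We also
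find a surface of genus two carrying two isospectral spin structures which no
isometry relates. Eigenspinors are transplanted by Hecke operators between
multiplier systems of odd weight. Seven isospectral curves of genus two,
defined over $\mathbb{Q}$, are listed in the last section.
\end{abstract}
\maketitle

\section{Introduction}

How small can the genus of two isospectral, non-isometric closed hyperbolic
surfaces be? For the Laplacian on functions the first pairs are due to
Vign\'eras \cite{vigneras}, and with the method of Sunada \cite{sunada} every
genus $g\ge4$ was reached by Buser and by Brooks and Tse
\cite{brooks-tse,buser}. Large families, in a sparse set of genera, were found
by Brooks, Gornet and Gustafson \cite{bgg}. In genus two there are pairs of
variable curvature \cite{kang}, but no hyperbolic pair is known. The smallest
arithmetic examples of Linowitz and Voight \cite{lv} have genus six.

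The question is equally natural for the Dirac operator of a spin structure.
Sunada's theorem was carried over to that operator by Ammann and B\"ar
\cite{ammann-bar}, and Dirac-isospectral manifolds are known among spherical
space forms \cite{bar} and flat manifolds \cite{mp}. We know of no earlier
example among hyperbolic surfaces of genus two. Here we answer the Dirac
version of the question in every genus.

Our tool is a Hecke operator which changes the multiplier system. Such operators
go back to Wohlfahrt \cite{wohlfahrt}; for their action on Maass waveforms see
Str\"omberg \cite{stromberg}. Ours is invertible because the two-dimensional
representation of the dihedral group of order eight is induced from several
subgroups. This classical fact underlies Hecke's theta identities in weight one
\cite{hecke} and the mixed boundary problems of Levitin, Parnovski and
Polterovich \cite{lpp}. The general principle that equal induced
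representations give equal spectra is in Band, Parzanchevski and Ben-Shach
\cite{bpb}. What we add is that in odd weight the second subgroup never has
elliptic elements, and that the resulting relations can be chained through
surfaces with extra automorphisms.

\section{Basic Concepts and Notation}

Let $\HH$ be the hyperbolic upper half-plane. For
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SLR$ put
$j(A,z)=cz+d$. For an integer $k$ the formula
\[
(f|_kA)(z)=\left(\frac{j(A,z)}{|j(A,z)|}\right)^{-k}f(Az)
\]
defines a right action of $\SLR$ on functions. A closed oriented hyperbolic
surface is written $X=\Gamma\backslash\HH$, where $\Gamma\subset\SLR$ contains
$-I$ and has no elliptic elements. A complex curve of genus at least two always
carries its hyperbolic metric. Isometries are allowed to reverse orientation.

\subsection{Spin structures and the Dirac operator}

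For the following facts see \cite{atiyah} and \cite{bolte}. A spin structure on
$X$ is a real multiplier system of odd weight, that is, a character
\[
v:\Gamma\to\{\pm1\},\qquad v(-I)=-1.
\]
The holomorphic forms of weight one and multiplier $v$ are the sections of a
line bundle $L$ whose square is the canonical bundle, and every such square
root arises from exactly one $v$. If $v_1,v_2$ correspond to $L_1,L_2$, then
$v_1v_2$ is the monodromy of $L_1\otimes L_2^{-1}$. In particular, if
$L_1\otimes L_2^{-1}=\OO(E)$ and $2E$ is the divisor of a function $h$, then
$v_1v_2$ is the monodromy of $\sqrt h$. The \emph{parity} of $v$ is that of
$\dim H^0(X,L)$. There are $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd spin
structures. In genus two the odd ones are the bundles $\OO(P)$, with $P$ a
Weierstrass point.

For a pair $f=(f_+,f_-)$ of smooth functions on $\HH$ write
$f|A=(f_+|_1A,\,f_-|_{-1}A)$. The space $\mathcal S(\Gamma,v)$ of spinors
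consists of the pairs with $f|A=v(A)f$ for all $A\in\Gamma$. The Dirac operator
is
\[
D=\begin{pmatrix}0&iy\partial_x+y\partial_y-\frac12\\[2pt]
iy\partial_x-y\partial_y+\frac12&0\end{pmatrix}.
\]
Its entries are Maass raising and lowering operators, so $D(f|A)=(Df)|A$ for
every $A\in\SLR$. The spinors $(f_+,0)$ in the kernel of $D$ correspond to
$H^0(X,L)$. Two spin surfaces are called \emph{isospectral} if their Dirac
operators have the same eigenvalues with the same multiplicities.

\section{Main Result}

\begin{thm}\label{thm:main}
Let $g\ge2$.
\begin{enumerate}
\item[(i)] There are $N(g)$ closed hyperbolic spin surfaces of genus $g$ which
are mutually isospectral and whose underlying surfaces are pairwise
non-isometric, where
\[
N(g)=\begin{cases}2g+3,&g\text{ even},\\ (g+3)/2,&g\text{ odd}.\end{cases}
\]
\item[(ii)] For each parity there are two isospectral closed hyperbolic spin
surfaces of genus $g$ and of that parity, the systole of one being twice the
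systole of the other.
\item[(iii)] There is a closed hyperbolic surface of genus two with two
isospectral odd spin structures which are not related by any isometry.
\end{enumerate}
\end{thm}

The proof occupies the next section. We first attach an isospectral twin to
any spin surface with an involution that moves the spin structure, and then
identify the twins of certain hyperelliptic curves.

\begin{rem}
By Huber's theorem the surfaces in (ii) have different Laplace spectra. Nothing
is proved here about the Laplacian on functions, for which the genus two problem
remains open.
\end{rem}

\section{Hecke Operators Between Spin Surfaces}

Let $\tau$ be a conformal involution of $X=\Gamma\backslash\HH$. Let
$\Lambda\subset\SLR$ be the group of all lifts of $1$ and $\tau$, and let
$\chi$ be the character of $\Lambda$ with kernel $\Gamma$. For a spin structure
$v$ put $v^\tau(A)=v(tAt^{-1})$, where $t\in\Lambda\smallsetminus\Gamma$. This
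is the pull-back of $v$ under $\tau$.

Suppose that $v^\tau\ne v$, and let $\rho$ be the representation of $\Lambda$
induced from $v$. We have $\rho(A)=\diag(v(A),v^\tau(A))$ for $A\in\Gamma$,
while outside $\Gamma$ the matrix $\rho(A)$ is antidiagonal with entries
$\pm1$. As $\rho(-I)=-I$ and $v^\tau\neq v$, the image of $\rho$ consists of all
eight signed permutation matrices.

\begin{defn}
Let $W=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\Gamma'=\rho^{-1}\{\pm I,\pm W\}$. For $A\in\Gamma'$ let $v'(A)$ be the
eigenvalue of $\rho(A)$ on the vector $(1,1)$. We call
$X'=\Gamma'\backslash\HH$, together with $v'$, the \emph{twin} of $(X,v)$ with
respect to $\tau$.
\end{defn}

\begin{prop}\label{prop:twin}
The twin is a closed hyperbolic spin surface of the same genus and parity as
$(X,v)$, and the two are isospectral. The character $\kappa=\det\rho$ is trivial
on the elliptic elements of $\Lambda$, and
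\begin{equation}\label{eq:kappa}
\Gamma'=\ker(\chi\kappa),\qquad \kappa|_\Gamma=vv^\tau,\qquad
\kappa(A)=-v(A^2)\quad\text{for }A\in\Lambda\smallsetminus\Gamma.
\end{equation}
If $\tau'$ is the involution of $X'$ defined by $\Lambda$, then
$\kappa|_{\Gamma'}=v'(v')^{\tau'}$.
\end{prop}

\begin{proof}
Let $A\in\Lambda$ be elliptic. Then $A^2\in\Gamma$ has finite order, so
$A^2=\pm I$. Since $A\neq\pm I$ we must have $A^2=-I$. Hence $\rho(A)^2=-I$, and
$\rho(A)$ is a rotation through $\pm\pi/2$. Therefore $A\notin\Gamma'$ and
$\kappa(A)=1$. It follows that $X'$ is a smooth surface. It has the same area as
$X$, because $[\Lambda:\Gamma']=2$, and hence the same genus. Clearly
$v'(-I)=-1$. The formulas for $\kappa$ are read off from the eight matrices.

On $\Gamma_0=\Gamma\cap\Gamma'=\rho^{-1}\{\pm I\}$ the multiplier systems $v$
and $v'$ agree. We may therefore define Hecke operators
$T:\mathcal S(\Gamma,v)\to\mathcal S(\Gamma',v')$ and
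$T':\mathcal S(\Gamma',v')\to\mathcal S(\Gamma,v)$ by
\[
Tf=\frac1{\sqrt2}\sum_{A\in\Gamma_0\backslash\Gamma'}v'(A)\,f|A,\qquad
T'h=\frac1{\sqrt2}\sum_{A\in\Gamma_0\backslash\Gamma}v(A)\,h|A.
\]
Both commute with $D$. Choose $s,t\in\Lambda$ with $\rho(s)=\diag(1,-1)$ and
$\rho(t)=W$. Then
\[
v(s)=v'(t)=1,\qquad v(tst^{-1})=v'(sts^{-1})=-1.
\]
Consequently $f|s=f$ and $f|ts=-f|t$, so that
\[
T'Tf=\tfrac12\left(f+f|t+f|s+f|ts\right)=f.
\]
In the same way $TT'h=h$. Thus $T$ maps each eigenspace of $D$ isomorphically
onto the corresponding eigenspace on $X'$. It acts on the two components of a
spinor separately, so it also preserves $\dim H^0(X,L)$.
\end{proof}

\begin{rem}
The same operators identify the Maass waveforms, and the holomorphic forms, of
any odd weight for $(\Gamma,v)$ with those for $(\Gamma',v')$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $\pi:X\to E$ be a double cover of a torus, branched at $2g-2$ points, with
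covering involution $\tau$. Since $\pi$ is ramified, $\pi_*$ is onto on first
homology modulo $2$, and its dual, the transfer, is injective. Their composite
$1+\tau_*$ therefore has rank $2$, and $\tau$ fixes at most $2^{2g-2}$ spin
structures. As $2^{2g-2}<2^{g-1}(2^g-1)$, there is a spin structure $v$ of the
prescribed parity with $v^\tau\ne v$.

By Proposition \ref{prop:twin}, $\kappa$ descends to a non-trivial character of
$\pi_1(E)$. Choose a simple closed curve $\alpha$ on $E$ which avoids the branch
points and has $\kappa(\alpha)=-1$. Cut $E$ along $2g-2$ parallel curves, one of
them $\alpha$, into annuli containing one branch point each. Give $E$ a
hyperbolic structure with cone angle $\pi$ at the branch points, in which these
curves are geodesics, $\alpha$ has length $\ell$, and the others have length
$1$. The character $v$ is carried along this deformation.

On both $X$ and $X'$ the curves lift to a pants decomposition. By
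(\ref{eq:kappa}) the class of $\alpha$ lies in exactly one of $\Gamma$ and
$\Gamma'$. So $\alpha$ lifts to two geodesics of length $\ell$ on one surface
and to a single geodesic of length $2\ell$ on the other. For small $\ell$ the
collar lemma \cite[Ch.~4]{buser} shows that these lengths are the systoles.
\end{proof}

\subsection{Hyperelliptic surfaces}

Let $B$ be a set of $g+3$ points on the Riemann sphere, with coordinate $u$.
Let $\Pi\subset\SLR$ be the group of the hyperbolic orbifold which has a cone
point of order two at each point of $B$. For a subset $S\subset B$ of even size
let $\chi_S$ be the quadratic character of $\Pi$ belonging to the double cover
branched over $S$. We abbreviate $\chi_{\{a,b\}}$ to $\chi_{ab}$, and similarly
for other subsets.

Given distinct $a,b\in B$, put $C=B\smallsetminus\{a,b\}$ and choose the
coordinate so that $a=0$ and $b=\infty$. Define
\[
X_{ab}:\quad y^2=\prod_{p\in C}(x^2-p),\qquad u=x^2.
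\]
This curve has genus $g$. It is a Galois cover of the $u$-sphere of degree four,
with ramification index two over every point of $B$. Its group $\Gamma$ is the
common kernel of
\begin{equation}\label{eq:chars}
\chi_{ab},\ \chi_{B\smallsetminus\{a\}},\ \chi_{B\smallsetminus\{b\}}
\quad(g\text{ even}),\qquad\qquad
\chi_{ab},\ \chi_C,\ \chi_B\quad(g\text{ odd}).
\end{equation}
In particular $X_{ab}=X_{ba}$. Over each $p\in C$ lie two Weierstrass points
$P_p^\pm=(\pm\sqrt p,0)$. Either of them may be called $P_p^+$.

\begin{prop}\label{prop:even}
Let $g$ be even and $c\in C$. Then $X_{ab}$ with the spin structure
$\OO((g-1)P_c^+)$ is isospectral to $X_{ac}$ and to $X_{bc}$, each with a
suitable spin structure. If $g=2$, the spin structure on $X_{ac}$ is $\OO(P)$
with $P$ over $b$.
\end{prop}

\begin{proof}
Take $\tau(x,y)=(-x,y)$. Then $\Lambda=\ker\chi_{B\smallsetminus\{a\}}$ and
$\chi=\chi_{ab}|_\Lambda$. Let $L=\OO((g-1)P_c^+)$. Since $g-1$ is odd and
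$2P_c^+\sim2P_c^-$, we have
\[
\tau^*L\otimes L^{-1}\cong\OO(P_c^--P_c^+).
\]
So $vv^\tau$ is the monodromy of the square root of
$(x+\sqrt c)/(x-\sqrt c)$, or equivalently of $\sqrt{u-c}$. That is,
$vv^\tau=\chi_{bc}|_\Gamma$, which is non-trivial by (\ref{eq:chars}).

The elliptic elements of $\Lambda$ lie over $a$, and together with $\Gamma$ they
generate $\Lambda$. Both $\kappa$ and $\chi_{bc}$ are trivial on them. Hence
$\kappa=\chi_{bc}|_\Lambda$, and
\[
\Gamma'=\ker\chi_{B\smallsetminus\{a\}}\cap\ker\chi_{ac}.
\]
This is the group of $X_{ac}$. Exchanging $a$ and $b$ gives $X_{bc}$.

If $g=2$ the twin is odd, so its spin structure is $\OO(P)$ with $P$ over some
$p\in B\smallsetminus\{a,c\}$. The computation above, applied to $X_{ac}$, gives
$v'(v')^{\tau'}=\chi_{cp}|_{\Gamma'}$. By Proposition \ref{prop:twin} this
equals $\chi_{bc}|_{\Gamma'}$, and (\ref{eq:chars}) forces $p=b$.
\end{proof}

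\begin{prop}\label{prop:odd}
Let $g$ be odd and let $c,d\in C$ be distinct. Then $X_{ab}$ with the spin
structure $\OO((g-2)P_c^++P_d^+)$ is isospectral to $X_{cd}$ with a suitable
spin structure.
\end{prop}

\begin{proof}
Take $\tau(x,y)=(-x,-y)$, so that $\Lambda=\ker\chi_B$ and
$\chi=\chi_{ab}|_\Lambda$. As before, $vv^\tau=\chi_{cd}|_\Gamma$, and this is
non-trivial because $|C|\ge4$. Thus $\kappa$ is the restriction of $\chi_{cd}$
or of $\chi_{abcd}$. Now $\Lambda$ has no elliptic elements, and we decide
between the two by computing one value.

Choose $e\in C\smallsetminus\{c,d\}$, and elliptic elements $r_a,r\in\Pi$ over
$a$ and $e$ respectively. Put $r'=r_arr_a^{-1}$. Both $r$ and $r'$ lift the
hyperelliptic involution, and their fixed points $z$ and $z'=r_az$ lie over $e$.
By the cocycle relation, $j(r,z)=j(r',z')$. Call this number $\omega$. From
$r^2=-I$ we get $\omega^2=-1$.

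Let $F$ be a holomorphic form of weight one and multiplier $v$ with divisor
$(g-2)P_c^++P_d^+$. The hyperelliptic involution fixes this divisor. So the
quotient of $j(r,\cdot)^{-1}F(r\,\cdot)$ by $F$ is holomorphic, its square is
$\Gamma$-invariant, and it is therefore constant. Since $F(z)\ne0$, the constant
is $\omega^{-1}$. The same holds for $r'$. Hence $v(r'r)=\omega^{-2}=-1$.

The element $A=r_ar$ lies in $\Lambda\smallsetminus\Gamma$, and $A^2=-r'r$
because $r_a^{-1}=-r_a$. Thus $v(A^2)=1$, and $\kappa(A)=-1$ by
(\ref{eq:kappa}). As $\chi_{cd}(A)=1$, we conclude that
$\kappa=\chi_{abcd}|_\Lambda$. Therefore $\Gamma'=\ker\chi_B\cap\ker\chi_{cd}$,
which is the group of $X_{cd}$.
\end{proof}

To tell the surfaces apart we need two lemmas. A \emph{symmetry} of $B$ is a
M\"obius transformation which preserves $B$. Let $G_{ab}$ be the finite group of
M\"obius transformations of the $x$-sphere which preserve the set
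$\{\pm\sqrt p:p\in C\}$, and let $\sigma(x)=-x$. Every element of $G_{ab}$ lifts
to an automorphism of $X_{ab}$.

\begin{lem}\label{lem:distinct}
Suppose that no non-trivial symmetry of $B$ preserves $\{a,b\}$. Then the
centralizer of $\sigma$ in $G_{ab}$ is $\{1,\sigma\}$. If moreover $X_{a'b'}$ is
isometric to $X_{ab}$, then some M\"obius or anti-M\"obius transformation
preserves $B$ and takes $\{a',b'\}$ to $\{a,b\}$.
\end{lem}

\begin{proof}
An element commuting with $\sigma$ descends to a symmetry of $B$ preserving
$\{a,b\}$. This proves the first claim. It follows that $\{1,\sigma\}$ is its
own normalizer, and hence a Sylow $2$-subgroup of $G_{ab}$. So all involutions
in $G_{ab}$ are conjugate.

An isometry $X_{a'b'}\to X_{ab}$ intertwines the hyperelliptic involutions. It
thus induces a M\"obius or anti-M\"obius map between the $x$-spheres which
matches the branch points. After composing with an element of $G_{ab}$ we may
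assume that this map commutes with $x\mapsto-x$. It then descends to the
$u$-sphere.
\end{proof}

\begin{lem}\label{lem:dihedral}
Let $n\ge3$, put $c_j=\cos(\varphi+2\pi j/n)$ for $j$ modulo $n$, and let
$B=\{1,-1,c_1,\dots,c_n\}$. If $\varphi>0$ is small enough, then $B$ has no
non-trivial symmetry for odd $n$, and only $u\mapsto-u$ for even $n$.
\end{lem}

\begin{proof}
A symmetry preserves the circle $\mathbb R\cup\{\infty\}$, and so permutes the
$n+2$ gaps between neighbouring points of $B$. To a gap $(p_2,p_3)$ with outer
neighbours $p_1,p_4$ attach the invariant
\[
q=\left|\frac{(p_2-p_3)(p_1-p_4)}{(p_1-p_2)(p_3-p_4)}\right|.
\]
As $\varphi\to0$, points of $B$ collide only in disjoint neighbouring pairs.
We have $q\asymp\varphi^2$ for the gap $(1,\cos\varphi)$, and also for
$(-1,-\cos\varphi)$ if $n$ is even. We have $q\asymp\varphi$ for the gaps
between $\cos(2\pi j/n-\varphi)$ and $\cos(2\pi j/n+\varphi)$, where $0<j<n/2$.
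For all other gaps $q\gg1$.

After composing with $u\mapsto-u$ if necessary, which is the case only for even
$n$, a symmetry therefore preserves the gap $(1,\cos\varphi)$. If it is not the
identity, it reverses the cyclic order and exchanges the two gaps lying two
steps away. One of these has end points $\cos(2\pi/n\pm\varphi)$, and so has
$q\asymp\varphi$. The other joins $-1$ to the smallest $c_j$, and has
$q\asymp\varphi^2$ or $q\gg1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Take $B$ as in Lemma \ref{lem:dihedral}, with $n=g+1$, $a=1$ and $b=-1$. The
change of coordinate $u\mapsto(1-u)/(1+u)$ shows that the Weierstrass points of
$X_{ab}$ are at
\[
x=\pm\tan\left(\frac\varphi2+\frac{\pi j}n\right).
\]
Let $P_j$ be the one with the upper sign. The M\"obius transformation
$\tan\theta\mapsto\tan(\theta+\pi/n)$ belongs to $G_{ab}$ and takes $P_j$ to
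$P_{j+1}$. Since $B$ is real, anti-M\"obius maps may be replaced by M\"obius
maps in Lemma \ref{lem:distinct}.

Let $g$ be even. The spin structures $\OO((g-1)P_j)$ are permuted transitively
by automorphisms of $X_{ab}$, so they have a common spectrum. By Proposition
\ref{prop:even}, this is also the spectrum of a spin structure on each
$X_{ac_j}$ and on each $X_{bc_j}$. Together with $X_{ab}$ these are $2n+1=2g+3$
surfaces. They are pairwise non-isometric by Lemmas \ref{lem:distinct} and
\ref{lem:dihedral}.

Let $g$ be odd. Apply Proposition \ref{prop:odd} in the same way to the spin
structures $\OO((g-2)P_j+P_{j+1})$. Their common spectrum occurs on each
$X_{c_jc_{j+1}}$. The one non-trivial symmetry of $B$ takes $c_j$ to
$c_{j+n/2}$. As $n\ge4$, it preserves none of the pairs $\{c_j,c_{j+1}\}$, and
these fall into $n/2$ orbits. By Lemma \ref{lem:distinct} we obtain, counting
$X_{ab}$, exactly $n/2+1=(g+3)/2$ isometry classes.
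\end{proof}

\subsection{Two spin structures on one surface}

From now on $g=2$. Write $[ab;c]$ for the spectrum of $X_{ab}$ with the spin
structure $\OO(P_c^\pm)$. The sign is immaterial, since $\sigma$ exchanges the
two points. Proposition \ref{prop:even} says that
\begin{equation}\label{eq:symmetric}
[ab;c]\ \text{ is symmetric in }a,b,c.
\end{equation}
If $G_{ab}$ is transitive on the six branch points, then $[ab;c]$ is also
independent of $c$. We shall arrange for this to happen for two overlapping
pairs at once.

\begin{lem}\label{lem:three}
Let $\pm x_1,\pm x_2,\pm x_3$ be six distinct complex numbers. They form an
orbit of a dihedral group of M\"obius transformations of order six containing
$\sigma$ if and only if, for some choice of the signs of the $x_i$,
\begin{equation}\label{eq:eight}
(x_1+x_2)(x_2+x_3)(x_3+x_1)=8x_1x_2x_3.
\end{equation}
\end{lem}

\begin{proof}
In such a group $\sigma$ exchanges the two fixed points of the elements of order
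three. After rescaling $x$ these points are $\pm\sqrt{-3}$, and the group is
generated by $\sigma$ and $M(x)=(x+3)/(1-x)$. We have
\[
x+M(x)+M^2(x)=\frac{x^3-9x}{x^2-1}.
\]
So three distinct numbers form an $M$-orbit exactly when their elementary
symmetric functions satisfy $e_2=-9$ and $e_3=-e_1$. On the other hand,
(\ref{eq:eight}) is the homogeneous equation $e_1e_2=9e_3$. As $e_3\neq0$, any
solution can be rescaled so that $e_2=-9$.
\end{proof}

For a triple $(1,w,\overline w)$ with $w=re^{i\theta}$, equation
(\ref{eq:eight}) becomes
\begin{equation}\label{eq:polar}
r+\frac1r=\frac4{\cos\theta}-2\cos\theta.
\end{equation}

\begin{lem}\label{lem:beta}
There is a number $\beta=-r^2e^{2i\delta}$, with $0<r<0.069$ and
$|\delta-15\dg|<0.2\dg$, such that both $\beta$ and $1-\beta$ have a square root
satisfying (\ref{eq:polar}).
\end{lem}

\begin{proof}
For $13\dg\le\delta\le17\dg$ define $0<r<1$ by
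$r+1/r=4/\sin\delta-2\sin\delta$. Then $r<0.077$, and the square root
$-ire^{i\delta}$ of $\beta=-r^2e^{2i\delta}$ satisfies (\ref{eq:polar}). Put
\[
s+i\psi=\tfrac12\log(1-\beta)=\tfrac12\log\left(1+r^2e^{2i\delta}\right).
\]
This number has modulus less than $0.003$, and its argument $\vartheta$ differs
from $2\delta$ by less than $0.2\dg$. For $e^{s+i\psi}=\sqrt{1-\beta}$,
equation (\ref{eq:polar}) is equivalent to
\[
\frac{\sinh(s/2)}{\sin(\psi/2)}=\sqrt{1+\frac2{\cos\psi}}.
\]
Up to relative errors below $10^{-5}$, the left side is $\cot\vartheta$ and the
right side is $\sqrt3=\cot30\dg$. So the difference of the two sides changes
sign between $\delta=13\dg$ and $\delta=17\dg$. At a zero we have
$|\delta-15\dg|<0.2\dg$, and then $r<0.069$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $B=\{0,1,\infty,\beta,\overline\beta\}$, with $\beta$ as in Lemma
\ref{lem:beta}. By Lemma \ref{lem:three}, both $G_{0\infty}$ and $G_{1\infty}$
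are transitive on the branch points; for the second use the coordinate $1-u$.
Together with (\ref{eq:symmetric}) this gives
\[
[\beta\infty;0]=[0\infty;\beta]=[0\infty;1]
=[1\infty;0]=[1\infty;\beta]=[\beta\infty;1].
\]
So $\OO(P_0^+)$ and $\OO(P_1^+)$ are isospectral spin structures on
$X=X_{\beta\infty}$. It remains to prove that every isometry of $X$ covers the
identity of the $u$-sphere, for then none takes $P_0^+$ to $P_1^+$.

We first show that $B$ has no non-trivial symmetry. The points
$0,\beta,\overline\beta$ form a nearly equilateral triangle with sides shorter
than $0.005$. A four-point subset of $B$ containing $1$ and $\infty$ therefore
has a cross-ratio of modulus below $0.01$. For the other two subsets all
cross-ratios have modulus between $1/2$ and $2$. Hence a symmetry preserves
$\{1,\infty\}$ and $\{0,\beta,\overline\beta\}$. It thus preserves the exterior
of the circle through $0,\beta,\overline\beta$, and permutes these points
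cyclically. If it were non-trivial, it would have order three and a single fixed
point outside the circle. But it would fix both $1$ and $\infty$.

By Lemma \ref{lem:distinct}, $\sigma$ generates its own centralizer in
$G=G_{\beta\infty}$. From the list of finite M\"obius groups, either
$G=\{1,\sigma\}$, or $G$ is dihedral of order $2m$ with $m\geq3$ odd. In the
second case $\sigma$ has a fixed point in each orbit of size $m$, whereas it
fixes no branch point. The six branch points must then form a single orbit, with
$m=3$. They are $\pm x_1,\pm x_2,\pm x_3$, where
\[
x_1=\sqrt{1-\beta},\qquad x_2=re^{i\delta},\qquad
x_3=r\sqrt{2\sin2\delta}\;e^{i\pi/4}.
\]
By Lemma \ref{lem:three} there would be signs $\epsilon_2,\epsilon_3$ with
\[
\frac{\epsilon_2}{x_2}+\frac{\epsilon_3}{x_3}
=\frac{8x_1}{(x_1+\epsilon_2x_2)(x_1+\epsilon_3x_3)}.
\]
Here $|x_1-1|<0.003$ and $|x_2|,|x_3|<0.07$, so the argument of the right side
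is within $9\dg$ of zero. Also $0.993<|x_3/x_2|<1.007$, so the argument of the
left side is within $2\dg$ of $-30\dg$ or of $60\dg$, modulo $180\dg$. This is
impossible, and so $G=\{1,\sigma\}$.

An isometry of $X$ normalizes $G$, and hence descends to a map of the $u$-sphere
preserving $B$ and $\{\beta,\infty\}$. The only M\"obius or anti-M\"obius maps
preserving $B$ are the identity and complex conjugation. The latter does not
preserve $\{\beta,\infty\}$. This completes the proof of Theorem
\ref{thm:main}.
\end{proof}

\section{Explicit Examples}

\begin{example}
Let $B=\{0,1,36,225,\infty\}$. The triple $(-1,6,-15)$ satisfies
(\ref{eq:eight}), so $G_{0\infty}$ is transitive on the branch points. By
(\ref{eq:symmetric}), the seven surfaces $X_{ab}$ for which $\{a,b\}$ meets
$\{0,\infty\}$ carry odd spin structures with a common spectrum. Their equations
are given in Table \ref{tab:seven}.

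The invariants $q$ from the proof of Lemma \ref{lem:dihedral}, for the gaps
$(0,1)$, $(1,36)$, $(36,225)$, $(225,\infty)$ and $(\infty,0)$, are
\[
\frac1{35},\qquad\frac{125}3,\qquad\frac{27}5,\qquad\frac4{21},\qquad224.
\]
They are distinct, so $B$ has no non-trivial symmetry. By Lemma
\ref{lem:distinct} no two of the seven surfaces are isometric.
\end{example}

\begin{table}[ht]
\centering
\caption{Seven Dirac-isospectral curves
$y^2=(x^2-\alpha_1)(x^2-\alpha_2)(x^2-\alpha_3)$. The spin structure is
$\OO(P)$ with $P=(\sqrt{\alpha_1},0)$.}
\label{tab:seven}
\begin{tabular}{llrrr}
$\{a,b\}$ & $x^2$ & $\alpha_1$ & $\alpha_2$ & $\alpha_3$\\
\hline\noalign{\smallskip}
$\{0,\infty\}$   & $u$         & $1$    & $36$   & $225$\\
$\{1,\infty\}$   & $u-1$       & $-1$   & $35$   & $224$\\
$\{36,\infty\}$  & $u-36$      & $-36$  & $-35$  & $189$\\
$\{225,\infty\}$ & $u-225$     & $-225$ & $-224$ & $-189$\\
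$\{1,0\}$        & $900/u-900$ & $-900$ & $-875$ & $-896$\\
$\{36,0\}$       & $900/u-25$  & $-25$  & $875$  & $-21$\\
$\{225,0\}$      & $900/u-4$   & $-4$   & $896$  & $21$
\end{tabular}
\end{table}

\begin{example}
The Bolza surface is $y^2=(x^2-1)(x^4+6x^2+1)$. It is the unique surface of
maximal systole in genus two \cite{jenni}, and so it is determined by its Laplace
spectrum. Apply Proposition \ref{prop:even} with $c=1$. With the spin structure
$\OO(P)$, $P=(1,0)$, on both curves, the Bolza surface has the same Dirac
spectrum as
\[
y^2=(x^2-1)(x^4-8x^2+8).
\]
The six branch points of the second curve lie on a circle and those of the first
do not, so the two surfaces are not isometric.
\end{example}

\begin{example}
Solving the equation in Lemma \ref{lem:beta} numerically gives
$\beta\approx-0.00393-0.00228\,i$. The surface in Theorem \ref{thm:main} (iii) is
\[
y^2=(x^2+\beta)(x^2+\beta-1)(x^2+\beta-\overline\beta),
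\]
and the two spin structures belong to the Weierstrass points at
$x=\sqrt{-\beta}$ and $x=\sqrt{1-\beta}$.
\end{example}

\end{document}
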